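\documentclass[12pt,a4paper]{amsart}
\calclayout
\usepackage{amssymb,mathtools,mathrsfs,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Coalescing Brownian motions]{A short proof of the coming down from infinity of coalescing Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let infinitely many Brownian particles move on the line and merge in pairs, with their intersection local times as clocks.
Barnes, Mytnik and Sun determined when the population of an interval comes down from infinity, and expressed the rate through a semilinear heat equation.
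We reprove their theorem by comparison with a Poisson system of independent particles, without any estimate on the dual stochastic partial differential equation.
The comparison shows that, for every initial configuration, the mean particle density at time $t$ lies between the solution of the semilinear equation and $e^{\sqrt{2t/\pi}}$ times that solution.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation and Background}
A population comes down from infinity if it is infinite at time zero and finite at all later times.
The basic example is Kingman's coalescent.
Its number of blocks is asymptotic, as $t\downarrow0$, to the solution $2/t$ of $v'=-v^2/2$, $v(0)=\infty$ \cite{Al,BBL}.
Spatial versions on graphs are treated in \cite{ABL,LS}.

In Shiga's continuum model \cite{Sh88}, the particles are Brownian motions and each pair merges at a rate proportional to its intersection local time.
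Hobson and Tribe \cite{HT} obtained the rate $2/t$ on the circle, for uniformly spread initial particles.
Barnes, Mytnik and Sun \cite{BMS} solved the problem on the line for all initial configurations.
Their proof takes place on the side of the dual process, the Wright--Fisher stochastic partial differential equation (SPDE), and rests on a tail estimate for the space-time supremum of its solution.
The theorem has since served in the study of SPDEs with irregular drifts \cite{BMS2,KT}.
Hou and Sun \cite{HS} extended it to self-catalytic branching Brownian motions, again through duality.
We know of no earlier proof of the full theorem that does without an analysis of the SPDE, which suggests the following question.
\begin{quote}
\emph{Can the coming down from infinity, and its rate, be read off the particle system itself?}
\end{quote}
We show that they can.
The supremum estimate is replaced by one application of Jensen's inequality to two Brownian motions.

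\subsection{Definition and Main Results}
For independent Brownian motions $B$ and $B'$, let
\begin{equation}\label{eq:ell}
 \ell_t(B,B'):=\lim_{\ve\downarrow0}\frac1{2\ve}\int_0^t\one_{\{|B_s-B'_s|<\ve\}}\dd s .
\end{equation}
This is half the semimartingale local time of $B-B'$ at zero.
Let $(x_i)$ be a finite or infinite list of real numbers, indexed by $i=1,2,\dots$.
Take Brownian motions $B^i$ started from $x_i$ and exponential variables $\mathbf e^i$ of mean one, all independent.
Put $\ell^{ij}:=\ell(B^i,B^j)$.
The lifetimes, defined recursively, and the counting measure of the living particles are
\[
 \zeta_i:=\inf\Big\{t\ge0:\sum_{j<i}\ell^{ij}_{t\wedge\zeta_j}\ge\mathbf e^i\Big\},
 \qquad Z_t:=\sum_{i:\,\zeta_i>t}\delta_{B^i_t}.
\]
This is Tribe's construction \cite{Tr}, used also in \cite{BMS}, where both the local times and the exponential variables are twice ours.
A particle has no effect on those with smaller labels.

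The \emph{initial trace} of the list is the pair $(\Lambda,\mu)$, where $\Lambda$ is the set of points all of whose neighborhoods contain $x_i$ for infinitely many $i$, and $\mu$ is the restriction of $\sum_i\delta_{x_i}$ to $\Lambda^{\mathrm c}$.
The set $\supp(\Lambda,\mu):=\Lambda\cup\supp\mu$ is the closure of $\{x_i\}$.
Let $\mathcal T_{\mathrm a}$ consist of all pairs formed by a closed set $\Lambda$ and an integer-valued Radon measure $\mu$ on $\Lambda^{\mathrm c}$.
Each such pair is an initial trace: list the atoms of $\mu$ with multiplicity, and list each point of a countable dense subset of $\Lambda$ infinitely often.

The theorem of \cite{BMS} is stated for a process defined by duality, and we recall that definition.
For a counting measure $\eta=\sum_i\delta_{y_i}$ and a Borel function $f:\R\to[0,1]$, write $\mathcal E(f,\eta):=\prod_i(1-f(y_i))$.
Let $\mathbf E_f$ refer to the $[0,1]$-valued solution, continuous for $t>0$, of the Wright--Fisher SPDE
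\[
 \partial_tu=\tfrac12\partial_x^2u+\sqrt{u(1-u)}\,\dot W,\qquad u_0=f;
\]
see \cite{Sh88,Sh94}.
A \emph{coalescing Brownian motions process with initial trace} $(\Lambda,\mu)$ is a vaguely c\`adl\`ag Markov process $(Y_t)_{t>0}$ of locally finite counting measures such that, for all $f$ and $t>s>0$,
\begin{align}
 \E[\mathcal E(f,Y_t)]&=\mathbf E_f\big[\one_{\{u_t=0\text{ on }\Lambda\}}\mathcal E(u_t,\mu)\big],\label{eq:entrance}\\
 \E[\mathcal E(f,Y_t)\mid Y_r,\ r\le s]&=\mathbf E_f[\mathcal E(u_{t-s},\eta)]\big|_{\eta=Y_s}.\label{eq:transition}
\end{align}
These formulas determine the law of $Y$.\footnote{In the November 2022 version of \cite{BMS}, whose numbering we follow, the indicator in \eqref{eq:entrance} is misprinted with $u_t=1$. The choice $f=0$ shows that $u_t=0$ is meant.}
We will check at the very end that $Z$ is such a process, and the SPDE plays no other part.

For a closed set $A\subset\R$ and a non-negative Radon measure $\nu$ on $A^{\mathrm c}$, Le Gall \cite[Theorem 4]{LG} showed that the problem
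\begin{equation}\label{eq:pde}
\begin{cases}
 \partial_tv_{t,x}=\frac12\partial_x^2v_{t,x}-\frac12v_{t,x}^2,\qquad t>0,\ x\in\R,\\[2pt]
 \big\{y:\lim_{t\downarrow0}\int_{y-r}^{y+r}v_{t,x}\dd x=\infty\text{ for all }r>0\big\}=A,\\[2pt]
 \lim_{t\downarrow0}\int\phi(x)v_{t,x}\dd x=\int\phi\dd\nu,\qquad\phi\in\mathcal C_{\mathrm c}(A^{\mathrm c}),
\end{cases}
\end{equation}
has exactly one non-negative $\mathcal C^{1,2}$ solution $v^{(A,\nu)}$.
Throughout, we write
\[
 m_t(U):=\int_Uv^{(\Lambda,\mu)}_{t,x}\dd x,\qquad a_t:=e^{\sqrt{2t/\pi}} .
\]

\begin{theorem}[{Barnes, Mytnik and Sun \cite[Theorem 1.4]{BMS}}]\label{thm:main}
Let $Y$ be a coalescing Brownian motions process with initial trace $(\Lambda,\mu)\in\mathcal T_{\mathrm a}$, and let $U$ be an open interval.
If $U\cap\supp(\Lambda,\mu)$ is unbounded, then
\begin{enumerate}[label=\textup{(\roman*)}]
\item almost surely, $Y_t(U)=\infty$ for all $t>0$.
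\end{enumerate}
If $U\cap\supp(\Lambda,\mu)$ is bounded, then
\begin{enumerate}[label=\textup{(\roman*)},start=2]
\item almost surely, $Y_t(U)<\infty$ for all $t>0$;
\item $Y_t(U)$ has finite mean for each $t>0$;
\item $\limsup_{t\downarrow0}\E[Y_t(U)]<\infty$ when $\overline U\cap\Lambda=\varnothing$;
\item $\E[Y_t(U)]\to\infty$ and $Y_t(U)/m_t(U)\to1$ in $L^1$, as $t\downarrow0$, when $\overline U\cap\Lambda\ne\varnothing$.
\end{enumerate}
\end{theorem}

We derive it from the following estimate, whose constants depend neither on the initial configuration nor on the set.

\begin{theorem}\label{thm:comp}
Let $(x_i)$ be any list and $(\Lambda,\mu)$ its initial trace.
For every $t>0$ and every Borel set $U\subset\R$,
\begin{equation}\label{eq:mean}
 m_t(U)\le\E[Z_t(U)]\le a_t\,m_t(U).
\end{equation}
If $m_t(U)<\infty$, then also
\begin{equation}\label{eq:L1}
 \E\big|Z_t(U)-m_t(U)\big|\le(a_t-1)\,m_t(U)+\sqrt{m_t(U)} .
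\end{equation}
\end{theorem}

\subsection{Examples of rate functions}
Theorem \ref{thm:comp} adds error terms to the rates of \cite{BMS}.
If $\Lambda=\R$, then $v^{(\R,\mathbf0)}_{t,x}=2/t$, so the mean density is $2/t+O(t^{-1/2})$ as $t\downarrow0$.
If infinitely many particles start at the origin and none elsewhere, scaling in \eqref{eq:pde} gives $m_t(\R)=C/\sqrt t$.
In that case $\E[Z_t(\R)]=C/\sqrt t+O(1)$ and $\E|\sqrt t\,Z_t(\R)-C|=O(t^{1/4})$.

\subsection{Proof Strategy}
The equation in \eqref{eq:pde} describes the density of independent Brownian particles killed at rate $v/2$.
Start such particles from a Poisson configuration, so that they form a Poisson process of intensity $av_s$ at each time $s$, where $a$ is a constant.
Now switch from killing to coalescence at time $s$, and let $s$ run from $0$ to $t$.
Killing removes particles with intensity $av^2/2$.
Coalescence removes them with intensity $a^2v^2/2$, but each removed particle leaves a companion at the same place.
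So we only need to know how much one companion lowers the contribution of a particle to the final count.

Give the particle the last label and the companion the last but one.
The companion then affects nobody except that particle.
Whatever the path of the particle, their expected local time up to time $t$ is at most $\int_0^t(2\pi s)^{-1/2}\dd s=\sqrt{2t/\pi}$.
Hence the contribution is multiplied by a factor between $1/a_t$ and $1$.
The choices $a=1$ and $a=a_t$ give the two sides of \eqref{eq:mean}.

The closest earlier argument is \cite[Lemmas 2.2 and 2.4]{BMS}, which follows Tribe \cite{Tr} in applying It\^o's formula to $\exp(-\int u_{s,y}v_{t-s,y}\dd y)$, and which also multiplies $v$ by a constant.
Our interpolation is the counterpart of that computation for particles, the two being linked by Poisson averaging (compare \cite{DMS}).
That extra particles lower the contribution of a given one is a form of the familiar subadditivity of coalescing systems; see for instance \cite{AS}.
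What we add is the uniform bound in the opposite direction, \eqref{eq:key} below, and its use.
It removes the need for the supremum estimate \cite[Lemma 2.5]{BMS}, for the stopping and spatial truncation that go with it, and for the resulting error terms.
The tail bound of \cite{HP} and the coupling \cite[Lemma 2.1]{BMS} are not needed either.
Three short steps of Section \ref{sec:main} follow \cite{BMS}; they are marked as such and proved here.

\subsection{Paper Outline}
Section \ref{sec:comp} proves Theorem \ref{thm:comp}, and Section \ref{sec:main} deduces Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:comp}}\label{sec:comp}
\subsection{Initial traces and finite systems}
Let $G_{t,x}:=e^{-x^2/(2t)}/\sqrt{2\pi t}$ and $\nu_n:=\sum_{i\le n}\delta_{x_i}$.
We quote three standard facts about the deterministic problem \eqref{eq:pde}.
For the first two see \cite[Theorem 4]{LG} and \cite[Proposition 3.10]{MV}; for the third see \cite{BF} and \cite[Lemma 2.1]{My}.
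\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} If $A\subset\tilde A$ and $\nu\le\tilde\nu$ on $\tilde A^{\mathrm c}$, then $v^{(A,\nu)}\le v^{(\tilde A,\tilde\nu)}$.
In particular, every solution is at most $v^{(\R,\mathbf0)}_{t,x}=2/t$.
\item\label{P2} If $(x_i)$ has initial trace $(\Lambda,\mu)$, then $v^{(\varnothing,\nu_n)}\uparrow v^{(\Lambda,\mu)}$ pointwise.
\item\label{P3} If $\nu$ is finite, then $w=v^{(\varnothing,\nu)}$ satisfies $w_s=G_s*\nu-\frac12\int_0^sG_{s-r}*w_r^2\dd r$.
\end{enumerate}

Consider now a system of finitely many particles.
Since the exponential law is memoryless, given the Brownian paths the set of living labels is a Markov chain with transitions
\begin{equation}\label{eq:chain}
 J\longrightarrow J\setminus\{i\}\quad\text{at rate}\quad\sum_{j\in J,\,j<i}\mathrm d\ell^{ij}_s,\qquad i\in J .
\end{equation}
The measure $\mathrm d\ell^{ij}$ is carried by $\{s:B^i_s=B^j_s\}$.
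So each unordered pair of living particles is replaced, at rate $\mathrm d\ell^{ij}$, by one particle at their common position.
This description does not involve the order of the labels.
By the strong Markov property at the first merger and induction on the number of particles, $Z$ is therefore a Markov process whose law depends only on the measure $Z_0$.
We write $\E_\eta$ when $Z_0=\eta$, and we may label the atoms of $\eta$ as we please.

\subsection{Comparison with Poisson systems}
Fix $t>0$, a Borel set $U$ and a cutoff $k\in[0,\infty]$.
For a finite counting measure $\eta$, put
\[
 F(\eta):=\eta(U)\wedge k,\qquad H_r(\eta):=\E_\eta[F(Z_r)],
\]
and let $D_x\Phi(\eta):=\Phi(\eta+\delta_x)-\Phi(\eta)$ for any function $\Phi$.
Fix also a counting measure $\nu=\sum_{i=1}^n\delta_{x_i}$ with $1\le n<\infty$, and let $w:=v^{(\varnothing,\nu)}$.
We denote by $\Pi_\rho$ a Poisson point measure with intensity $\rho$, and identify $w_s$ with the measure $w_{s,x}\dd x$.
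The theorem follows from three lemmas, whose proofs come after it.

\begin{lemma}\label{lem:add}
For all $r\ge0$, $x,y\in\R$ and finite $\eta$,
\begin{equation}\label{eq:sub}
 0\le D_xH_r(\eta+\delta_y)\le D_xH_r(\eta).
\end{equation}
If $k=\infty$, then also
\begin{equation}\label{eq:key}
 D_xH_r(\eta)\le a_r\,D_xH_r(\eta+\delta_y).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:poisson}
We have $\E[H_t(\Pi_\nu)]\le H_t(\nu)$.
If $k=\infty$, then $H_t(\nu)\le\E[H_t(\Pi_{a_t\nu})]$.
\end{lemma}

\begin{lemma}\label{lem:interp}
For every $a>0$,
\begin{multline*}
 \E[F(\Pi_{aw_t})]-\E[H_t(\Pi_{a\nu})]\\
 =\frac a2\int_0^t\!\!\int w_{s,x}^2\,\E\big[aD_xH_{t-s}(\Pi_{aw_s}+\delta_x)-D_xH_{t-s}(\Pi_{aw_s})\big]\dd x\dd s .
\end{multline*}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
The empty list is trivial.
Suppose first that $Z_0=\nu$ is finite, and write $m=\int_Uw_{t,x}\dd x$.
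For $k=\infty$ and $a=a_t$, the integrand in Lemma \ref{lem:interp} is non-negative by \eqref{eq:key}.
Together with Lemma \ref{lem:poisson}, this gives
\[
 \E[Z_t(U)]=H_t(\nu)\le\E[H_t(\Pi_{a_t\nu})]\le\E[F(\Pi_{a_tw_t})]=a_tm .
\]
For any $k$ and $a=1$, the integrand is non-positive by \eqref{eq:sub}.
So, with $Q$ a Poisson variable of mean $m$,
\[
 \E[Z_t(U)\wedge k]=H_t(\nu)\ge\E[H_t(\Pi_\nu)]\ge\E[F(\Pi_{w_t})]=\E[Q\wedge k].
\]
The choice $k=\infty$ completes \eqref{eq:mean}.
The choice $k=m$ and the identity $|z-m|=z+m-2(z\wedge m)$ give
\[
 \E|Z_t(U)-m|\le a_tm+m-2\,\E[Q\wedge m]=(a_t-1)m+\E|Q-m| .
\]
Since $Q$ has variance $m$, \eqref{eq:L1} follows.

For an infinite list, the first $n$ particles form a system $Z^n$ started from $\nu_n$, and $Z^n_t(U)\uparrow Z_t(U)$.
In view of \ref{P2}, \eqref{eq:mean} passes to the limit by monotone convergence, and \eqref{eq:L1} by Fatou's lemma.
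\end{proof}

The proofs of the lemmas use the following formula for the mean of a local time.
Let $B'$ be a Brownian motion and $\tau'\le\infty$ a random time such that $\PP(B'_s\in\mathrm dx,\,\tau'>s)=p_{s,x}\dd x$, with $p$ continuous on $(0,\infty)\times\R$.
Let $\mathscr G$ be a $\sigma$-algebra independent of $(B',\tau')$, and let $B$ be a $\mathscr G$-measurable Brownian motion.
Then
\begin{equation}\label{eq:lt}
 \E[\ell_{r\wedge\tau'}(B,B')\mid\mathscr G]=\int_0^rp_{s,B_s}\dd s,\qquad r\ge0 .
\end{equation}
Equivalently, the random measure $\one_{\{s<\tau'\}}\mathrm d\ell_s(B,B')$ has conditional mean $p_{s,B_s}\dd s$.
Indeed, by the Markov property, the approximations in \eqref{eq:ell} at time $r$ have second moment at most $2(\int_0^r(4\pi s)^{-1/2}\dd s)^2$.
Hence those at time $r\wedge\tau'$ converge in $L^1$.
Their conditional means are $\int_0^r\frac1{2\ve}\int_{B_s-\ve}^{B_s+\ve}p_{s,x}\dd x\dd s$, and dominated convergence applies because $p_{s,x}\le(2\pi s)^{-1/2}$.

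\begin{proof}[Proof of Lemma \ref{lem:add}]
Let $Z$ start from $\eta$, with paths $B^j$ and lifetimes $\zeta_j$.
Add a particle with path $B$ started from $x$, and give it the last label.
It does not affect the others.
Given them and $B$, it is alive at time $r$ with probability $e^{-\Gamma}$, where $\Gamma:=\sum_j\ell_{r\wedge\zeta_j}(B,B^j)$.
Thus
\[
 D_xH_r(\eta)=\E\big[e^{-\Gamma}D_{B_r}F(Z_r)\big].
\]
Now insert one more particle, with path $B'$ started from $y$ and lifetime $\zeta'$, labeled after those of $\eta$ and before $B$.
Neither $Z$ nor $\Gamma$ changes, so
\[
 D_xH_r(\eta+\delta_y)=\E\big[e^{-\Gamma}e^{-\ell_{r\wedge\zeta'}(B,B')}D_{B_r}F\big(Z_r+\one_{\{\zeta'>r\}}\delta_{B'_r}\big)\big].
\]
Since $D_zF(\cdot)$ is non-negative and non-increasing for every $z$, we get \eqref{eq:sub}.

If $k=\infty$, then $D_zF\equiv\one_U(z)$.
Let $\mathscr G:=\sigma(B,\Gamma)$, which is independent of $B'$.
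Jensen's inequality and \eqref{eq:lt}, with $\tau'=\infty$, give
\[
 \E\big[e^{-\ell_{r\wedge\zeta'}(B,B')}\,\big|\,\mathscr G\big]
 \ge e^{-\E[\ell_r(B,B')\mid\mathscr G]}
 =\exp\Big(-\int_0^rG_{s,B_s-y}\dd s\Big)\ge e^{-\sqrt{2r/\pi}} .
\]
Multiplying by $e^{-\Gamma}\one_U(B_r)$ and taking expectations proves \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:poisson}]
We obtain $\Pi_{a\nu}$ from $\nu$ by replacing each $\delta_{x_i}$ with $N_i\delta_{x_i}$, where the $N_i$ are independent copies of a Poisson variable $N$ of mean $a$.
Making these replacements one at a time, it suffices to compare $\E[H_t(\eta+N\delta_x)]$ with $H_t(\eta+\delta_x)=H_t(\eta)+D_xH_t(\eta)$, for fixed $\eta$ and $x$.
By \eqref{eq:sub},
\[
 H_t(\eta+N\delta_x)\le H_t(\eta)+N\,D_xH_t(\eta),
\]
and $a=1$ gives the first claim.
If $k=\infty$ and $a=a_t$, then \eqref{eq:key} yields $D_xH_t(\eta+j\delta_x)\ge a^{-j}D_xH_t(\eta)$.
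Summing over $0\le j<N$,
\[
 H_t(\eta+N\delta_x)\ge H_t(\eta)+\frac{1-a^{-N}}{1-a^{-1}}\,D_xH_t(\eta).
\]
The second claim follows because $\E[a^{-N}]=e^{1-a}\le a^{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:interp}]
\emph{Step 1: the independent system.}
Let $B$ be a Brownian motion with initial law $\nu/n$.
Let $\tau$ be the time at which $\frac12\int_0^\cdot w_{s,B_s}\dd s$ reaches an independent exponential variable of mean one.
The integral is finite, since $\|w_s\|_\infty\le n/\sqrt{2\pi s}$ by \ref{P3}.
By the Markov property, the density $p_s$ of $B_s$ on $\{\tau>s\}$ solves the linear equation
\[
 p_s=G_s*\nu/n-\frac12\int_0^sG_{s-r}*(w_rp_r)\dd r .
\]
So does $w_s/n$, and Gronwall's lemma in $L^1(\R)$ gives $p_s=w_s/n$.

Take independent copies $(B^i,\tau_i)$ of $(B,\tau)$ and an independent Poisson variable $N$ of mean $an$.
Put
\[
 J_s:=\{i\le N:\tau_i>s\},\qquad\xi_s:=\sum_{i\in J_s}\delta_{B^i_s}.
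\]
Then $\xi_0$ has the law of $\Pi_{a\nu}$, and $\xi_s$ that of $\Pi_{aw_s}$.

\emph{Step 2: Duhamel's formula for two finite Markov chains.}
Freeze $N$ and the paths $B^i$.
For a finite set $J$ and $s\le t$, let $h_s(J)$ be the mean of $F(\sum_{i\in I}\delta_{B^i_t})$, where $I$ is the state at time $t$ of the chain \eqref{eq:chain} started from $J$ at time $s$.
Conditioning on the first jump gives
\[
 h_s(J)=e^{L_s-L_t}h_t(J)+\sum_{i,j\in J,\,j<i}\int_s^te^{L_s-L_r}h_r(J\setminus\{i\})\dd\ell^{ij}_r,
 \qquad L:=\sum_{i,j\in J,\,j<i}\ell^{ij}.
\]
Hence $s\mapsto h_s(J)$ is continuous and of bounded variation, with
\[
 \mathrm dh_s(J)=\sum_{i,j\in J,\,j<i}\nabla_ih_s(J)\dd\ell^{ij}_s,
 \qquad\nabla_ih_s(J):=h_s(J)-h_s(J\setminus\{i\}).
\]
With the paths frozen, $(J_s)$ is also a Markov chain, which loses the label $i$ at rate $\frac12w_{s,B^i_s}\dd s$.
Add up the continuous variation and the jumps of $s\mapsto h_s(J_s)$, and take expectations:
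\begin{equation}\label{eq:duhamel}
\begin{split}
 \E[h_t(J_t)]-\E[h_0(J_0)]
 ={}&\E\sum_{j<i\le N}\int_0^{t\wedge\tau_i\wedge\tau_j}\nabla_ih_s(J_s)\dd\ell^{ij}_s\\
 &-\frac12\,\E\sum_{i\le N}\int_0^{t\wedge\tau_i}\nabla_ih_s(J_s)\,w_{s,B^i_s}\dd s .
\end{split}
\end{equation}
All terms are integrable, because $0\le h_s(J)\le\#J$ and because $\E[N^3]$, $\E[\ell^{ij}_t]$ and $\int_0^t\|w_s\|_\infty\dd s$ are finite.
The left side equals $\E[F(\xi_t)]-\E[H_t(\xi_0)]$, which is the left side in the lemma.

\emph{Step 3: averaging over the paths.}
Let $\mathscr G_s$ be generated by $N$, the exponential variables defining the $\tau_i$, and the paths up to time $s$.
The variable $h_s(J)$ depends only on the paths after time $s$.
So the strong Markov property gives, for every stopping time $\sigma\le t$,
\[
 \E[h_\sigma(J)\mid\mathscr G_\sigma]=H_{t-\sigma}\Big(\sum_{i\in J}\delta_{B^i_\sigma}\Big).
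\]
This identifies the optional projection of $h(J)$.
A bounded process and its optional projection have the same expected integral against an integrable, adapted, continuous increasing process \cite[VI.57]{DM}.
As $(J_s)$ is adapted, we may therefore replace $\nabla_ih_s(J_s)$ by $D_{B^i_s}H_{t-s}(\xi_s-\delta_{B^i_s})$ in both terms of \eqref{eq:duhamel}.

After this replacement, the summands in each sum have a common mean given $N$, by exchangeability.
We use Mecke's formula, in the elementary form
\[
 \E[Ng(N-1)]=an\,\E[g(N)],\qquad\E[N(N-1)g(N-2)]=(an)^2\,\E[g(N)].
\]
Let $(B,\tau)$ and $(B',\tau')$ be two further killed particles, independent of each other and of $\xi$.
The right side of \eqref{eq:duhamel} becomes
\begin{multline*}
 \frac{(an)^2}2\,\E\int_0^{t\wedge\tau\wedge\tau'}D_{B_s}H_{t-s}(\xi_s+\delta_{B'_s})\dd\ell_s(B,B')\\
 -\frac{an}2\,\E\int_0^{t\wedge\tau}D_{B_s}H_{t-s}(\xi_s)\,w_{s,B_s}\dd s .
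\end{multline*}
In the first integral we may write $B_s$ for $B'_s$, as they agree on the support of $\mathrm d\ell$.
Then \eqref{eq:lt}, with $\mathscr G=\sigma(B,\tau,\xi)$, replaces $\one_{\{s<\tau'\}}\mathrm d\ell_s(B,B')$ by $n^{-1}w_{s,B_s}\dd s$.
Finally, in both terms $B_s$ has density $w_s/n$ on $\{\tau>s\}$ and is independent of $\xi_s$.
This gives the stated formula.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
Fix a list $(x_i)$ with initial trace $(\Lambda,\mu)$ and an open interval $U$, which we may take non-empty.
We prove (i)--(v) for $Z$, and then show that $Y$ has the law of $Z$.
We need one deterministic lemma, which is proved last.

\begin{lemma}\label{lem:m}
Suppose that $U\cap\supp(\Lambda,\mu)$ is bounded.
Then $m_t(U)<\infty$ for all $t>0$.
As $t\downarrow0$, $m_t(U)$ stays bounded if $\overline U\cap\Lambda=\varnothing$, and tends to infinity otherwise.
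\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Statements} (iii)--(v).
The claims about the mean follow from \eqref{eq:mean} and Lemma \ref{lem:m}.
In the setting of (v), \eqref{eq:L1} gives
\[
 \E\Big|\frac{Z_t(U)}{m_t(U)}-1\Big|\le a_t-1+\frac1{\sqrt{m_t(U)}}\longrightarrow0,\qquad t\downarrow0 .
\]

\emph{Statement} (ii).
As in \cite[Proposition 2.8]{BMS}, we count the particles that can reach $U$.
Fix $0<\delta<T$.
Let $K$ be the number of labels $i$ such that $\zeta_i>\delta$ and $B^i$ visits $U$ during $[\delta,T]$.
Then $Z_t(U)\le K$ for all $t\in[\delta,T]$.
By \eqref{eq:mean} and \ref{P1}, the mean measure of $Z_\delta$ has density at most $2a_\delta/\delta$.
Let $M$ be the maximal displacement of a Brownian motion up to time $T$.
The Markov property at time $\delta$ gives
\[
 \E[K]\le\E[Z_\delta(U)]+\frac{2a_\delta}\delta\int_{U^{\mathrm c}}\PP\big(M\ge\dist(x,U)\big)\dd x
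 \le\E[Z_\delta(U)]+\frac{4a_\delta}\delta\,\E[M].
\]
This is finite by (iii).
Now let $\delta\downarrow0$ and $T\uparrow\infty$ along sequences.

\emph{Statement} (i).
By symmetry we may assume that $\sup_ix_i=\infty$ and that $U$ contains a half-line $(\alpha,\infty)$.
By \eqref{eq:chain}, a particle dies only at the position of a living particle with a smaller label.
Follow particle $i$ until it dies, then follow the living particle with the least label at that position, and so on.
There are fewer than $i$ switches.
We obtain a continuous path $\hat B^i$ which is at all times the position of a living particle.
The label $c(s)$ followed at time $s$ is adapted to the filtration generated by the Brownian paths, enlarged at time zero by all the $\mathbf e^j$.
Hence
\[
 \hat B^i_t=x_i+\sum_{j\le i}\int_0^t\one_{\{c(s)=j\}}\dd B^j_s
\]
is a Brownian motion, by L\'evy's characterization.
For $b,T\in\N$, the probability that $\hat B^i>b$ throughout $[0,T]$ tends to one as $x_i\to\infty$, so almost surely this happens for some $i$.
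Therefore, almost surely, $Z_t((b,\infty))\ge1$ for all $b$ and all $t$.
This forces $Z_t(U)=\infty$ for all $t$.

\emph{Passage from $Z$ to $Y$.}
This step is as in \cite[Theorem 1.2]{BMS}.
By the proof of (ii), only finitely many living particles visit a bounded interval during $[\delta,T]$.
So $(Z_t)_{t>0}$ is locally finite and vaguely c\`adl\`ag.
Shiga's duality \cite[Theorem 5.2]{Sh88} states that
\[
 \E_\eta[\mathcal E(f,Z_t)]=\mathbf E_f[\mathcal E(u_t,\eta)]\qquad\text{for finite }\eta .
\]
Apply it to the first $n$ particles, conditionally on the history of all particles up to time $s$, and let $n\to\infty$.
Bounded convergence gives \eqref{eq:transition} for $Z$, and with it the Markov property.
From time zero we get in the same way $\E[\mathcal E(f,Z_t)]=\mathbf E_f[\prod_i(1-u_{t,x_i})]$.
If $u_t$ vanishes on $\Lambda$, the product equals $\mathcal E(u_t,\mu)$.
Otherwise, by continuity of $u_t$, infinitely many factors are bounded away from one, and the product is zero.
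This is \eqref{eq:entrance}.
Thus $Y$ and $Z$ have the same law on the space of c\`adl\`ag paths.
The events in (i) and (ii) are complements of projections of Borel sets, hence universally measurable, so all five statements carry over to $Y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:m}]
Choose $R$ such that $(-R,R)$ contains $U\cap\supp(\Lambda,\mu)$ and the finite endpoints of $U$.
Suppose that $U$ is unbounded above, so that $x_i<R$ for all $i$.
We compare $w:=v^{(\varnothing,\nu_n)}$ with the classical barrier $q(x):=6/(x-R)^2$, which satisfies $q''=q^2$ (see for instance \cite{Is}).
By \ref{P3}, $w_t\le G_t*\nu_n$.
So on $(0,T]\times[R,\infty)$ the function $w$ is bounded, and tends to zero uniformly as $t\downarrow0$ or $x\to\infty$.
If $w-q$ were positive somewhere in $(0,T]\times(R,\infty)$, it would attain a positive maximum there, and at that point
\[
 0\le(\partial_t-\tfrac12\partial_x^2)(w-q)=\tfrac12(q^2-w^2)<0 .
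\]
Hence $w\le q$.
By \ref{P2}, $m_t((R+1,\infty))\le\int_{R+1}^\infty q(x)\dd x=6$ for all $t>0$.
The same argument applies on the left if $U$ is unbounded below.
In all cases,
\[
 m_t(U)\le m_t(V)+12,\qquad V:=\overline U\cap[-R-1,R+1].
\]
Since $V$ is compact, $m_t(U)$ is finite.
If $\overline U\cap\Lambda=\varnothing$, choose $\phi\in\mathcal C_{\mathrm c}(\Lambda^{\mathrm c})$ with $\phi\ge\one_V$.
The last line of \eqref{eq:pde} then shows that $m_t(V)$ stays bounded as $t\downarrow0$.

If there is a point $y\in\overline U\cap\Lambda$, we use the reflection argument of \cite[Lemma 3.2]{BMS}.
For some $r>0$, the interval $U$ contains $(y-r,y)$ or $(y,y+r)$.
By uniqueness, $v^{(\{y\},\mathbf0)}$ is symmetric about $y$.
So \ref{P1} and the second line of \eqref{eq:pde} give
\[
 m_t(U)\ge\frac12\int_{y-r}^{y+r}v^{(\{y\},\mathbf0)}_{t,x}\dd x\longrightarrow\infty,\qquad t\downarrow0 .\qedhere
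\]
\end{proof}

\end{document}
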